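# How pseudospectral components meet: Jordan blocks, sharp bounds, and nearest multiple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulton, Lancaster and Psarrakos showed, under some side conditions, that a point where two components of the pseudospectrum of a matrix polynomial meet is a multiple eigenvalue of an admissible perturbation. We prove that if $r$ components meet, then an admissible rank-one perturbation has a single Jordan block of size at least $r$ at that point. We find the largest possible $r$ for every size, degree and weight. We deduce an exact count of the components, and the exact largest multiplicity at each point among the nearest polynomials with a multiple eigenvalue. For matrices, three components never meet, and a nearest matrix with a multiple eigenvalue never has a triple eigenvalue. This proves a conjecture of Alam, Bora, Byers and Overton without any genericity assumption. We also show that two components can meet along a whole circle.

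## 1. Setting and known results

Let $P(\lambda)=\sum_{j=0}^m P_j\lambda^j$ be an $n\times n$ matrix polynomial with $m\ge1$ and $\det P_m\neq0$. Let $w(x)=\sum_{j=0}^m w_jx^j$, with $w_j\ge0$ and $w_0>0$. With $\|\cdot\|$ the spectral norm and $\varepsilon>0$, put
$$\mathcal B_\varepsilon=\Big\{P+\sum_{j=0}^m\Delta_j\lambda^j:\ \|\Delta_j\|\le\varepsilon w_j\Big\}.$$
The case of a matrix $A$ is $P=\lambda I-A$, $w=1$.

We work on the Riemann sphere $\widehat{\mathbb C}$. The eigenstructure of $Q\in\mathcal B_\varepsilon$ at $\infty$ is that of its reversal $\lambda^mQ(1/\lambda)$ at $0$. A regular $Q$, meaning one with $\det Q\not\equiv0$, has $nm$ eigenvalues. Define
$$\eta(\lambda)=\frac{s_{\min}(P(\lambda))}{w(|\lambda|)},\qquad \eta(\infty)=\frac{s_{\min}(P_m)}{w_m}\in(0,\infty],$$
$$\Lambda_\varepsilon=\{\eta\le\varepsilon\},\qquad \Omega_\varepsilon=\{\eta<\varepsilon\}.$$
The function $\eta$ is continuous. By Tisseur and Higham [12], the pseudospectrum $\Lambda_\varepsilon$ is the set of eigenvalues of members of $\mathcal B_\varepsilon$. Components of $\Omega_\varepsilon$ *meet* at $\mu$ if their closures contain $\mu$.

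Boulton, Lancaster and Psarrakos [5] proved the following (we use the arXiv numbering).

- **Theorem 12.** If $P$ has $k$ distinct eigenvalues, the pseudospectrum has at most $k$ components.
- **Theorem 18.** If the pseudospectrum is not the whole plane and two components meet at $\mu\in\mathbb C$, then $\mu$ is a multiple eigenvalue of some $Q\in\mathcal B_\varepsilon$. When $\mu=0$ and $w$ is nonconstant, they also require a bounded pseudospectrum and no other meeting point of the two components. Defectiveness is obtained only when $s_{\min}(P(\mu))$ is simple.
- **Theorem 19**, extending Mosier [10]. A component of a bounded pseudospectrum contains at least two eigenvalues of $P$ if and only if it contains a multiple eigenvalue of some $Q\in\mathcal B_\varepsilon$.

For matrices, the link between coalescence and multiple eigenvalues is due to Alam and Bora [3]; see also [6]. Ahmad and Alam [1] and Ahmad, Alam and Byers [2] established it for polynomials and pencils under a wide family of norms.

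Alam, Bora, Byers and Overton [4] proved that the distance from a matrix to the matrices with a multiple eigenvalue is the same in the spectral and Frobenius norms, and is always attained by a defective matrix. They bounded the angles of wedges in the pseudospectrum at generic coalescence points. They also conjectured that, under generic assumptions, the defective eigenvalue of a nearest defective matrix has algebraic multiplicity exactly two. We quote this conjecture as it is recorded in the 2026 paper [13]. See [11] for a recent survey of nearness problems.

The coalescence theorems above give multiplicity at least two. To my knowledge, neither a higher-order version nor sharp upper bounds were known.

## 2. Results

Our standing hypothesis is

> $(\mathrm R_\varepsilon)$: every $Q\in\mathcal B_\varepsilon$ is regular.

It follows from the assumption in [5] that the pseudospectrum is not the whole plane. It is automatic when $w_m=0$, in particular for constant weights and for matrices.

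Let $\mathcal C_\varepsilon=\{\sum_jc_j\lambda^j:|c_j|\le\varepsilon w_j\}$. A *rank-one perturbation* in $\mathcal B_\varepsilon$ is a polynomial $Q=P-c(\lambda)xy^*$, with $c\in\mathcal C_\varepsilon$ and constant unit vectors $x,y$. For any $Q$ we write $Q_t=P+t(Q-P)$.

**Theorem 1 (coalescence with multiplicity).** Assume $(\mathrm R_\varepsilon)$. Let $\mu\in\widehat{\mathbb C}$ satisfy $\eta(\mu)=\varepsilon$, and let $V$ be an open neighbourhood of $\mu$, for example $\widehat{\mathbb C}$. Let $G_1,\dots,G_r$ be distinct components of $\Omega_\varepsilon\cap V$ whose closures contain $\mu$.

Then some rank-one perturbation $Q\in\mathcal B_\varepsilon$ has $\mu$ as an eigenvalue of geometric multiplicity $1$ and algebraic multiplicity $d\ge r$. For each $i$, a continuous eigenvalue path of $Q_t$ tends to $\mu$ from inside $G_i$ as $t\uparrow1$.

Already for $r=2$, this removes the side conditions of [5, Theorem 18] and always gives a defective eigenvalue.

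**Theorem 2 (how many components can meet).** In the setting of Theorem 1:

**(a)** If $w$ is constant, then $r\le2m$, and $r\le m$ when $n=1$. If $r\ge2$, the multiplicity $d$ of the perturbation constructed in Theorem 1 lies in $\{2,\dots,m\}\cup\{2,4,\dots,2m\}$. Each $G_i$ contains an open circular sector with vertex $\mu$ and angle greater than $\pi/(2m)$.

**(b)** If $w$ is nonconstant and $\mu\neq0,\infty$, then $r\le2$.

**(c)** If $w$ is nonconstant and $\mu=0$, then $r\le\min\{j\ge1:w_j>0\}$. If $\mu=\infty$, which forces $w_m>0$, then $r\le\min\{j\ge1:w_{m-j}>0\}$.

For all $n,m,w$ with $nm\ge2$, each applicable bound on $r$ is attained.

For example, if $w_1>0$ then components never meet at the origin, so the exceptional case of [5, Theorem 18] does not occur.

Define a graph $\Gamma_\varepsilon$ whose vertices are the distinct eigenvalues of $P$. Join two vertices if, for some rank-one perturbation $Q\in\mathcal B_\varepsilon$, continuous eigenvalue paths of $Q_t$, $0\le t\le1$, lead from them to a common defective eigenvalue of $Q$.

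**Theorem 3 (exact number of components).** Assume $(\mathrm R_\varepsilon)$. Intersection with the spectrum of $P$ is a bijection from the components of $\Lambda_\varepsilon$ to the components of $\Gamma_\varepsilon$. A component of $\Lambda_\varepsilon$, bounded or not, contains at least two eigenvalues of $P$, counted with multiplicity, if and only if it contains a multiple eigenvalue of some $Q\in\mathcal B_\varepsilon$.

Now suppose that $P$ has $nm\ge2$ simple eigenvalues. Let $\varepsilon_*$ be the least $\varepsilon$ for which $\mathcal B_\varepsilon$ contains a polynomial that is singular or has a multiple eigenvalue. These polynomials form the zero set of the discriminant of the homogenised determinant. That set is closed, excludes $P$, and can be reached by changing $P_0$ alone. Hence the minimum exists and is positive.

**Theorem 4 (exact multiplicities at the nearest distance).** Assume $(\mathrm R_{\varepsilon_*})$, and let $r(\mu)$ be the number of components of $\Omega_{\varepsilon_*}$ whose closures contain $\mu$. Then for every $\mu\in\widehat{\mathbb C}$,
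$$\max_{Q\in\mathcal B_{\varepsilon_*}}\big(\text{algebraic multiplicity of }\mu\text{ for }Q\big)=r(\mu).$$
Thus every eigenvalue multiplicity of every nearest polynomial obeys the bounds on $r$ in Theorem 2. For constant $w$ and fixed $m$ and $n\ge2$, the values $r(\mu)\ge2$ that occur are exactly
$$\{2,\dots,m\}\cup\{2,4,\dots,2m\}.$$

**Corollary 5 (matrices).** Let $A\in\mathbb C^{n\times n}$, $n\ge2$.

1. For every $\varepsilon$, at most two components of $\Omega_\varepsilon$ meet at any point $\mu$. If two meet, each contains a sector at $\mu$ of angle greater than $\pi/2$. Moreover, for some rank-one $E$ with $\|E\|=\varepsilon$, the matrix $A+E$ has exactly one Jordan block at $\mu$, of size exactly two.
2. Suppose $A$ has simple eigenvalues. Let $B$ be any matrix with a multiple eigenvalue that is nearest to $A$ in the spectral or Frobenius norm. Then every multiple eigenvalue of $B$ has algebraic multiplicity exactly two.

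Part 2 proves the conjecture of [4], for all $A$ with simple eigenvalues and all nearest matrices.

The proof of [5, Theorem 18] asserts that two components have only finitely many common boundary points. That assertion fails even for matrices, and our proofs do not use it.

**Theorem 6.** There is a real $7\times7$ matrix $A$ for which two distinct components of $\Omega_1$ meet at every point of the circle $|z|=2$. On this circle $s_{\min}(zI-A)$ is a simple singular value and has zero gradient.

## 3. A local proposition

Let $D$ be an open disc centred at $0$, and let $F:D\to\mathbb C^{n\times n}$ be holomorphic. Let $\mathcal C$ be a compact convex subset of a finite-dimensional space of holomorphic functions on $D$, invariant under multiplication by unimodular constants. Put
$$\varphi(z)=\|F(z)\|\max_{c\in\mathcal C}|c(z)|,\qquad U=\{z\in D:\varphi(z)>1\},$$
and assume $\varphi(0)=1$.

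A *test function* is $f=c\,y^*Fx-1$, with $c\in\mathcal C$ and unit vectors $x,y$. The test functions form a compact family for locally uniform convergence, and
$$\varphi=\max_f|1+f|=1+\max_f\operatorname{Re}f. \tag{1}$$
Call $f$ *active* if $f(0)=0$. Since $|1+f(0)|\le1$, this is equivalent to $\operatorname{Re}f(0)\ge0$. Active functions exist by (1).

Let $\mathbb T$ be the unit circle. Suppose $f=az^d+O(z^{d+1})$ is active, with $a\ne0$. Its *order* is $d$. Its *positive arcs* are the $d$ components of $\{\zeta\in\mathbb T:\operatorname{Re}(a\zeta^d)>0\}$, each of length $\pi/d$.

For an open set $W$, let $\Theta(W)$ be the set of $\zeta\in\mathbb T$ such that, for some $\rho>0$,
$$\{t\xi:\ 0<t<\rho,\ \xi\in\mathbb T,\ |\xi-\zeta|<\rho\}\subset W.$$
Write $\Theta=\Theta(U)$. We use two elementary facts.

**(F1)** The sets $\Theta(W)$ are open, and disjoint sets $W$ have disjoint $\Theta(W)$. If $W$ is a union of components of $U$, then $\Theta(W)$ is a union of components of $\Theta$. Indeed, sectors are connected, so $\Theta$ is the disjoint union of the open sets $\Theta(W)$ and $\Theta(U\setminus W)$.

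**(F2)** Suppose $h$ is continuous on $\mathbb T$, and $\varphi(t\zeta)$ or $\varphi(t\zeta)^2$ is at least $1+t^kh(\zeta)-O(t^{k+1})$ as $t\downarrow0$, uniformly in $\zeta$. Then $\{h>0\}\subset\Theta$. In particular, all positive arcs of active functions lie in $\Theta$.

**Proposition 7.** Suppose no active function vanishes identically. Then there is an active function $f$ of maximal order $d$. If $W$ is a union of components of $U$ with $0\in\overline W$, then $\Theta(W)$ contains a positive arc of $f$.

The point is that one function $f$ serves all $W$ simultaneously. The use of numerical-range convexity in Step 3 extends its first-order use for matrices; compare [4].

*Proof.* If the orders were unbounded, compactness would give an identically zero active function. So $f=az^d+O(z^{d+1})$ exists.

**Step 1. $\Theta(W)$ contains a positive arc of some active function $g$.**

Choose $z_k\in W$ tending to $0$, and test functions $f_k$ with $\operatorname{Re}f_k(z_k)>0$. Along a subsequence, $f_k$ converges locally uniformly to a test function $g$. Then $\operatorname{Re}g(0)\ge0$, so $g$ is active. Let $e$ be its order. Choose a conformal coordinate $s$ near $0$ in which $g=s^e$ for $|s|<2\rho$.

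For large $k$, the component of $\{|s|<\rho,\ \operatorname{Re}f_k>0\}$ containing $z_k$ lies in $W$. By the maximum principle, its closure contains a point $s_k$ with $|s_k|=\rho$ and $\operatorname{Re}f_k(s_k)>0$. Since $W$ is relatively closed in $U$, we have $s_k\in W$. Pass to a subsequence with $s_k\to s_*$. Then $\operatorname{Re}g(s_*)\ge0$ and $g'(s_*)\ne0$.

Choose a small $h\in\mathbb C$ with $\operatorname{Re}(hg')>0$ on the segment $[s_*,s_*+h]$. For large $k$, the function $\operatorname{Re}f_k$ increases along $[s_k,s_k+h]$. This segment therefore lies in $U$, and hence in $W$. Also
$$\operatorname{Re}g(s_k+h)\longrightarrow\operatorname{Re}g(s_*+h)>0.$$
So $W$ meets one of the $e$ sectors forming $\{|s|<2\rho,\ \operatorname{Re}s^e>0\}$. That sector is connected and lies in $U$, so it lies in $W$. Hence $\Theta(W)$ contains a positive arc $J$ of $g$.

**Step 2. Consequences of failure.**

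Suppose $\Theta(W)$ contains no positive arc of $f$. By (F1), it meets none of them. The arc $J$ has length $\pi/e\ge\pi/d$, while each gap between positive arcs of $f$ has length $\pi/d$. Hence $e=d$ and $J$ is the interior of a gap. It follows that
$$g=bz^d+O(z^{d+1}),\qquad b/a<0. \tag{2}$$
The endpoints $\zeta_1$ and $\zeta_2=\zeta_1\exp(i\pi/d)$ of $J$ are not in $\Theta$. Otherwise $J$ and an adjacent positive arc of $f$ would lie in one component of $\Theta$. This implies:

> $(*)$ No two active functions have leading terms $\beta z^k$ and $-\kappa\beta z^k$, with $\beta\ne0$, $\kappa>0$ and $0<k<d$.

Indeed, (F2) would force $\operatorname{Re}(\beta\zeta_1^k)=\operatorname{Re}(\beta\zeta_2^k)=0$. Then $k\pi/d\in\pi\mathbb Z$, which is impossible.

**Step 3. An active function of higher order.**

Multiplying $F$ by a constant unitary matrix, and rescaling $F$ and $\mathcal C$ reciprocally, leaves the family of test functions unchanged. So we may assume that $F(0)$ is positive semidefinite of norm $1$, and $\max_{\mathcal C}|c(0)|=1$. By the equality case of the Cauchy–Schwarz inequality, the active functions are then exactly
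$$c\,x^*Fx-1,\qquad c\in\mathcal C,\quad c(0)=1,\quad F(0)x=x,\quad \|x\|=1. \tag{3}$$

Let $f$ and $g$ correspond to $(c,x)$ and $(\tilde c,\tilde x)$. Let $f_1$ and $g_1$ correspond to $(\tilde c,x)$ and $(c,\tilde x)$. Then
$$(1+f_1)(1+g_1)=(1+f)(1+g)=1+O(z^d).$$
If one of $f_1,g_1$ had order less than $d$, the other would have the opposite leading term, contrary to $(*)$. So both are $O(z^d)$, and for some $\gamma\in\mathbb C$,
$$\tilde c/c=(1+f_1)/(1+f)=1+\gamma z^d+O(z^{d+1}).$$

Put $H=cF-I$ and $L=\operatorname{span}\{x,\tilde x\}$. We claim that the compression of $H$ to $L$ is $O(z^d)$. This is clear if $\dim L=1$. Otherwise, for real $\theta$, the vectors $u_\pm=x\pm\exp(i\theta)\tilde x$ are nonzero, and the functions $u_\pm^*Hu_\pm/\|u_\pm\|^2$ are active. We have
$$u_\pm^*Hu_\pm=f+g_1\pm\big(\exp(i\theta)\,x^*H\tilde x+\exp(-i\theta)\,\tilde x^*Hx\big).$$
By $(*)$, the bracket is $O(z^d)$. Taking $\theta=0$ and $\theta=\pi/2$ proves the claim.

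Write the compression as $z^dT+O(z^{d+1})$. For a unit vector $u\in L$ and $t\in[0,1]$, the active function corresponding to $((1-t)c+t\tilde c,\,u)$ is
$$(u^*Tu+t\gamma)z^d+O(z^{d+1}).$$
These coefficients form the Minkowski sum of the numerical range of $T$ and a segment. By the Toeplitz–Hausdorff theorem, this set is convex. It contains $a$ and $b$, so by (2) it contains $0$. Some active function is therefore $O(z^{d+1})$. This contradicts either the maximality of $d$ or the hypothesis. ∎

## 4. Proof of Theorem 1 and the bounds in Theorem 2

For finite $\mu$, this section does not use $\det P_m\ne0$. The case $\mu=\infty$ therefore follows by reversing both $P$ and $w$. Assume $\mu\in\mathbb C$ and write $\lambda=\mu+z$.

### Proof of Theorem 1

Choose $D$ so small that $\mu+D\subset V$ and $P$ is invertible on $\mu+D$. Apply Section 3 with $F=P^{-1}$ and $\mathcal C=\mathcal C_\varepsilon$. Then $\varphi=\varepsilon/\eta$. The sets $W_i=(G_i-\mu)\cap D$ are disjoint unions of components of $U$, each with $0$ in its closure.

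To a test function $f=c\,y^*P^{-1}x-1$ associate $Q=P-c\,xy^*\in\mathcal B_\varepsilon$. The rank-one determinant formula gives
$$\det Q_t=\det P\cdot\big(1-t(1+f)\big). \tag{4}$$
In particular $\det Q=-f\det P$. By $(\mathrm R_\varepsilon)$, no test function vanishes identically.

Take $f=az^d+\cdots$ from Proposition 7. The disjoint sets $\Theta(W_i)$ each contain a positive arc of $f$. Together with (F1), this gives
$$r\le d,\qquad r\le\text{the number of components of }\Theta. \tag{5}$$
The eigenvalue $\mu$ of $Q$ has algebraic multiplicity $d$. Its geometric multiplicity is $1$, because $Q(\mu)$ is a rank-one modification of an invertible matrix.

For $t<1$ close to $1$, the equation $f(z)=1/t-1$ has $d$ solutions near $0$, continuous in $t$. By (4), they give eigenvalues of $Q_t$. Their directions tend to the midpoints of the $d$ positive arcs. So for each $i$, one of them lies in $W_i$ for all $t<1$ sufficiently close to $1$. ∎

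**Remark.** The proof used only holomorphy and the stated properties of $\mathcal C$. So, for finite $\mu$, Theorem 1 also holds for a holomorphic matrix function with perturbations $\sum_j\Delta_jp_j(\lambda)$, for finitely many holomorphic $p_j$. Their size may be measured by any absolute norm of the vector $(\|\Delta_j\|)_j$, with spectral or Frobenius norms on the coefficients.

In the rest of this section, $f$, $a$, $c$ and $d$ are as in the proof above.

### Proof of Theorem 2(a)

Multiply $P$ by a scalar and a unitary matrix so that $\varepsilon w_0=1$ and $P(\mu)$ is positive definite with smallest eigenvalue $1$. By (3), $f=x^*P^{-1}x-1$ with $P(\mu)x=x$. In an orthonormal basis beginning with $x$,
$$P(\mu+z)=\begin{pmatrix}\alpha(z)&\beta(z)\\ \gamma(z)&S(z)\end{pmatrix},$$
where $\alpha(0)=1$, $\beta(0)=0$, $\gamma(0)=0$, and $S(0)$ is invertible. Block inversion gives
$$\frac1{1+f}=\alpha-\beta S^{-1}\gamma, \tag{6}$$
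$$P^{-1}x=(1+f)\begin{pmatrix}1\\-S^{-1}\gamma\end{pmatrix},\qquad x^*P^{-1}=(1+f)\,\big(1,\ -\beta S^{-1}\big).$$

Let $e\ge1$ be the smaller of the vanishing orders of $\beta$ and $\gamma$. Put $e=\infty$ if both vanish identically or $n=1$. If $e$ is finite, then $e\le m$, and for some $\kappa>0$ and all small $z$,
$$\varphi(z)^2\ge|1+f(z)|^2\,(1+\kappa|z|^{2e}). \tag{7}$$
There are three cases.

- **$d>2e$.** By (7) and (F2), $\Theta=\mathbb T$. So $r\le1$ by (5).
- **$d<2e$.** By (6), $\alpha-1=-f/(1+f)+O(z^{2e})$ has order exactly $d$. It is a polynomial of degree at most $m$, so $d\le m$.
- **$d=2e$.** Then $d$ is even and at most $2m$.

When $n=1$, only the second case occurs. With (5), this proves the assertions about $r$ and $d$.

For the sectors, compactness reduces the claim to finding a closed arc in $\Theta(W_i)$ of length greater than $\pi/(2m)$. This is immediate in the first two cases. In the third, (7) gives
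$$\varphi(t\zeta)^2\ge1+t^d\big(2\operatorname{Re}(a\zeta^d)+\kappa\big)-O(t^{d+1}).$$
So $\Theta$ contains the closure of every positive arc of $f$. By (F1), the open set $\Theta(W_i)$ contains one of these closures. It therefore contains a closed arc longer than $\pi/d\ge\pi/(2m)$. ∎

### Proof of Theorem 2(b) and (c)

Since $f$ is active, $|c(\mu)|=\varepsilon w(|\mu|)$. Since $\|P^{-1}\|\ge|1+f|/|c|$, we also have
$$\varphi\ge|1+f|\,\frac{\varepsilon w(|\lambda|)}{|c(\lambda)|}\quad\text{near }\mu. \tag{8}$$

(b) By (5), we may assume $d\ge3$. Equality in the triangle inequality at $\mu\ne0$ forces $c(\lambda)$ to be a unimodular multiple of $\varepsilon w(\lambda|\mu|/\mu)$. Let
$$\vartheta=\arg(\lambda/\mu)=\operatorname{Im}(z/\mu)+O(|z|^2).$$
At least two coefficients of $w$ are positive, so near $\mu$, for some $\kappa>0$,
$$w(|\lambda|)^2-\big|w(\lambda|\mu|/\mu)\big|^2=2\sum_{j<k}w_jw_k|\lambda|^{j+k}\big(1-\cos((k-j)\vartheta)\big)\ge\kappa\vartheta^2.$$
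Now (8) gives $\varphi^2\ge1+\kappa'(\operatorname{Im}(z/\mu))^2-O(|z|^3)$ with $\kappa'>0$. So $\Theta$ omits at most the two points $\pm\mu/|\mu|$, and (5) gives $r\le2$.

(c) Let $\mu=0$, $p=\min\{j\ge1:w_j>0\}$ and $\kappa=w_p/w_0$. By (5), we may assume $d>p$. Up to a unimodular factor,
$$c(z)=\varepsilon w_0\big(1+bz^p+O(z^{p+1})\big),\qquad |b|\le\kappa.$$
By (8),
$$\varphi(t\zeta)\ge1+t^p\big(\kappa-\operatorname{Re}(b\zeta^p)\big)-O(t^{p+1}).$$
The bracket is positive except at no more than $p$ points of $\mathbb T$. So $\Theta$ has at most $p$ components, and $r\le p$. ∎

## 5. Global consequences

Assume $(\mathrm R_\varepsilon)$, which implies $(\mathrm R_\delta)$ for $\delta\le\varepsilon$. For $Q\in\mathcal B_\varepsilon$, the eigenvalues of $Q_t$ can be listed as $nm$ continuous paths $[0,1]\to\widehat{\mathbb C}$. This is the continuous selection theorem for unordered tuples [8, Theorem II.5.2], applied in local Möbius charts.

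Since $Q_t\in\mathcal B_{t\varepsilon}$, these paths lie in $\Omega_\varepsilon$ for $t<1$. Every point of $\Omega_\varepsilon$ is an eigenvalue of a member of some $\mathcal B_\delta$ with $\delta<\varepsilon$. Following the paths, as in [5, 9], gives two facts.

**(G1)** Every component of $\Omega_\varepsilon$ contains an eigenvalue of $P$, so there are finitely many components. Also $\Lambda_\varepsilon=\overline{\Omega_\varepsilon}$.

**(G2)** Each component of $\Lambda_\varepsilon$ contains the same positive number of eigenvalues of every $Q\in\mathcal B_\varepsilon$, counted with multiplicity.

### Proof of Theorem 3

Adjacent vertices of $\Gamma_\varepsilon$ are joined by a path in $\Lambda_\varepsilon$. By (G2), it remains to show that eigenvalues in one component of $\Lambda_\varepsilon$ lie in one component of $\Gamma_\varepsilon$.

Suppose not. Call $\delta\le\varepsilon$ *bad* if a component of $\Lambda_\delta$ contains eigenvalues from different components of $\Gamma_\varepsilon$. There are finitely many pairs of eigenvalues, and a nested intersection of compact connected sets is connected. Since $\{\eta=0\}$ is finite, there is a least bad value $\delta$, and $\delta>0$.

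Two eigenvalues in one component of $\Omega_\delta$ are joined by a path in $\Lambda_{\delta'}$ for some $\delta'<\delta$. They therefore lie in one component of $\Gamma_\varepsilon$. By (G1), each component of $\Lambda_\delta$ is a finite union of closures of components of $\Omega_\delta$. As $\delta$ is bad, there are components $G_1,G_2$ of $\Omega_\delta$ that meet at a point $\mu$ and whose eigenvalues belong to different components of $\Gamma_\varepsilon$. Necessarily $\eta(\mu)=\delta$.

Theorem 1 gives a rank-one $Q\in\mathcal B_\delta$ with a defective eigenvalue at $\mu$, and eigenvalue paths reaching $\mu$ from $G_1$ and $G_2$. Continue these paths back to $t=0$. They stay in $G_1$ and $G_2$, so they define an edge between different components of $\Gamma_\varepsilon$. This is a contradiction.

For the last assertion, suppose a component of $\Lambda_\varepsilon$ contains two eigenvalues of $P$. If they coincide, take $Q=P$. Otherwise the corresponding component of $\Gamma_\varepsilon$ has an edge, which supplies $Q$. The converse follows from (G2). ∎

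The number of components in $\mathbb C$ equals the number on the sphere unless $\eta(\infty)=\varepsilon$. In that case the same argument gives the count in $\mathbb C$, provided that edges are defined using finite defective eigenvalues only. Thus the result contains [5, Theorem 12].

### Proof of Theorem 4

Suppose two eigenvalues of $P$ lay in one component of $\Omega_{\varepsilon_*}$. They would then lie in one component of $\Lambda_\delta$ for some $\delta<\varepsilon_*$. By Theorem 3, this contradicts the definition of $\varepsilon_*$. So the $nm$ eigenvalues lie in different components.

Let $Q\in\mathcal B_{\varepsilon_*}$ have multiplicity $k$ at $\mu$. Exactly $k$ of the eigenvalue paths of $Q_t$ end at $\mu$. For $t<1$, they lie in $k$ different components of $\Omega_{\varepsilon_*}$. Hence $k\le r(\mu)$.

If $r(\mu)\ge2$, then $\eta(\mu)=\varepsilon_*$, and Theorem 1 gives a perturbation with multiplicity $d\ge r(\mu)$. Thus $d=r(\mu)$. If $r(\mu)=1$, then $\mu\in\Lambda_{\varepsilon_*}$, so the maximum is $1$. The case $r(\mu)=0$ follows from the upper bound.

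For constant $w$, Theorem 2(a) restricts $d=r(\mu)\ge2$ to the stated list. Section 6 shows that every listed value occurs. ∎

### Proof of Corollary 5

Part 1 is Theorems 1 and 2(a) with $m=1$. Here $\|E\|=\varepsilon$ because $\eta(\mu)=\varepsilon$.

For the spectral norm, part 2 follows from Theorem 4, since $r(\mu)\le2$. By Theorems 4 and 1, the distance $\varepsilon_*$ is attained by a rank-one perturbation. The Frobenius distance is therefore also $\varepsilon_*$, as shown in [4]. If $B$ is nearest in the Frobenius norm, then $\|B-A\|\le\|B-A\|_F=\varepsilon_*$, so Theorem 4 applies to $B$ as well. ∎

## 6. Sharpness

**Constant weights.** By scaling, take $w=1$. Fix $1\le e\le m$. Let $g(\lambda)=\lambda^m$ if $e=m$, and otherwise let
$$g(\lambda)=\lambda^e(1-\delta\lambda^{m-e}).$$
In the latter case the nonzero critical points satisfy $\lambda^{m-e}=e/(m\delta)$. For small $\delta>0$, every nonzero critical value therefore has modulus greater than $4n+1$. Put
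$$P(\lambda)=g(\lambda)I-\operatorname{diag}(a_1,\dots,a_n),$$
where $a_1=1$, $a_j=4j$ for $j\ge3$, and $a_2\in\{8,-1\}$ when $n\ge2$.

The set $\Omega_1$ is the preimage under $g$ of the open unit discs centred at the $a_j$. These discs are disjoint and contain no critical values. So $\Omega_1$ has $nm$ components, each mapped bijectively onto a disc and each containing one simple eigenvalue. Following eigenvalue paths shows that $\varepsilon_*\ge1$.

Since $g$ has local degree $e$ at $0$, exactly $e$ components meet there if $a_2=8$ or $n=1$. Exactly $2e$ meet there if $a_2=-1$. Whenever this number is at least two, Theorem 1 gives $\varepsilon_*=1$. This realises every value in Theorem 4 and both bounds on $r$ in Theorem 2(a).

**Theorem 2(b).** For $(\lambda-1)^mI$ and a sufficiently small $\varepsilon$, we have $\Lambda_\varepsilon\subset\{|\lambda-1|<1\}$, and $\Omega_\varepsilon$ contains a closed disc about $1$. Both properties persist under small changes of the coefficients. Choose a nearby $P$ with $nm\ge2$ distinct eigenvalues in that disc. By Theorem 3, $\varepsilon_*\le\varepsilon$. By Theorem 4, two components of $\Omega_{\varepsilon_*}$ meet at a point of $\{|\lambda-1|<1\}$.

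**Theorem 2(c).** Let $p=\min\{j\ge1:w_j>0\}$. Take $\varepsilon=1$ and $P=qI$, where $q$ has degree $m$ and
$$q(\lambda)=w_0+M\lambda^p+O(\lambda^{p+1}),\qquad M>w_p.$$
Then
$$\eta(\lambda)=1+\big(M\operatorname{Re}\lambda^p-w_p|\lambda|^p\big)/w_0+O(|\lambda|^{p+1}).$$
In a small disc $V$ about $0$, we have $\eta>1$ on the $p$ rays where $\lambda^p>0$, and $\eta<1$ on the $p$ rays where $\lambda^p<0$. So $(\mathrm R_1)$ holds, and $p$ components of $\Omega_1\cap V$ meet at $0$. Applying this construction to the reversed weight and then reversing gives the example at $\infty$.

This completes the proofs of Theorems 2 and 4.

## 7. Proof of Theorem 6

Let $\gamma=\sqrt{7/2}$ and, for real $\tau$, put
$$A_\tau=\begin{pmatrix}
0&0&0&0&0&0&0\\
1&0&0&0&0&0&0\\
0&1&0&0&0&\gamma&0\\
0&0&1&0&0&0&0\\
0&0&0&1&0&0&-8\gamma\\
-8\gamma&0&0&0&0&0&\tau\\
0&0&\gamma&0&0&0&0
\end{pmatrix}.$$
We show that $A_\tau$ has the required properties for all large $\tau$.

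**Step 1. The number $1$ is a singular value on the whole circle.** Put
$$v=(1,2,-4,-3,-2,-4\gamma,0)^T,\qquad u=(2,3,4,-2,-1,0,4\gamma)^T.$$
Direct multiplication gives
$$(2I-A_0)v=u,\qquad(2I-A_0)^Tu=v,\qquad u^Tv=0,\qquad\|u\|^2=\|v\|^2=90.$$
For $|\omega|=1$, let $D_\omega=\operatorname{diag}(\omega^4,\omega^3,\omega^2,\omega,1,\omega^3,\omega)$. Then
$$2\omega I-A_0=\omega D_\omega(2I-A_0)D_\omega^*. \tag{9}$$
Put $\mu=2\omega$, $x=\omega D_\omega u/\sqrt{90}$ and $y=D_\omega v/\sqrt{90}$. Since $u_6=v_7=0$, for every $\tau$ we have
$$(\mu I-A_\tau)y=x,\qquad(\mu I-A_\tau)^*x=y,\qquad x^*y=0. \tag{10}$$

**Step 2. For large $\tau$, this singular value is the smallest and is simple.** Let $C(z)$ be $zI-A_0$ with row 6 and column 7 deleted, keeping the original indices. In the system $C(2)\xi=b$, change the signs of $\xi_3,\xi_4,\xi_5,\xi_6,b_4,b_5$. The system becomes
$$\xi_1=\frac{b_1}2,\qquad \xi_2=\frac{b_2+\xi_1}2,\qquad \xi_3=\frac{b_7}\gamma,$$
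$$\xi_4=\frac{b_4+\xi_3}2,\qquad \xi_5=\frac{b_5+\xi_4}2,\qquad \xi_6=\frac{b_3+\xi_2+2\xi_3}\gamma.$$
So $C(2)$ is invertible, and after these sign changes its inverse is an entrywise nonnegative matrix $N$. The matrix $N^TN$ is irreducible, because $\xi_6$ involves $b_1,b_2,b_3,b_7$ and $\xi_5$ involves $b_4,b_5,b_7$.

By Step 1, $N^TN$ fixes the positive vector $(2,3,4,2,1,4\gamma)^T$. By the Perron–Frobenius theorem, $1$ is the largest singular value of $N$ and is simple. By (9), $C(\mu)^{-1}$ has the same singular values as $N$ whenever $|\mu|=2$.

The Schur complement of $C(\mu)$ in $\mu I-A_\tau$ is $-\tau+O(1)$. Hence, as $\tau\to\infty$, the resolvent $(\mu I-A_\tau)^{-1}$ converges uniformly on the circle to $C(\mu)^{-1}$ with a zero row and column inserted. For large $\tau$, its second largest singular value is therefore less than $1$ on the whole circle. By (10), its largest singular value is exactly $1$.

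**Step 3. Both sides of the circle lie in $\Omega_1$.** Fix such a $\tau$, and put $R(z)=(zI-A_\tau)^{-1}$. The function $\Phi(z)=\|R(z)\|^2$ is smooth near the circle and equals $1$ on it.

Fix $\mu$ on the circle, with $x,y$ as in (10), and let $\psi(z)=\|R(z)x\|^2$. We have $R(\mu)x=y$ and $R'(\mu)x=-R(\mu)y$. Also $y^*R(\mu)y=x^*y=0$. Therefore the gradient and Laplacian of $\psi$ satisfy
$$\nabla\psi(\mu)=0,\qquad\Delta\psi(\mu)=4\|R(\mu)y\|^2>0.$$
Since $\Phi\ge\psi$ with equality at $\mu$, it follows that $\nabla\Phi(\mu)=0$ and $\Delta\Phi(\mu)>0$.

As $\Phi$ is constant on the circle and its gradient vanishes there, $\Delta\Phi(\mu)$ equals its second radial derivative. Hence $\Phi>1$ on thin open annuli just inside and just outside the circle. Both annuli lie in $\Omega_1$, while the circle is disjoint from $\Omega_1$. They therefore belong to distinct components, which meet along the whole circle. ∎
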